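\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}

\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\col}{{\rm col}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\medskip\noindent\underline{#1}:\ }

\begin{document}

\title[Threshold for failure of the 0-1 law]
{The exact threshold for failure of the 0-1 law\\
for sparse random graphs in strong logics}
\author{Claude}
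\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n$ be the random graph on $[n]$ with edge probability
$n^{-\alpha}$, where $0<\alpha<1$. Put $\alpha_3=10/19$ and
$\alpha_k=1/(k-1)$ for $k\ge4$. We prove that $G_n$ satisfies the 0-1 law
for the $k$-variable infinitary logic if and only if $\alpha<\alpha_k$.
For $\alpha\ge\alpha_k$ this logic expresses, with high probability, every
graph property. For every $\alpha$, least fixed point logic defines a linear
order on $G_n$ with high probability, and so expresses every polynomial time
property, for example ``$n$ is even''.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Question}

Fix $\alpha\in(0,1)$ and let $G_n=G(n,n^{-\alpha})$. We write $\bbL^k$ for
first order logic with $k$ variables, $\bbL^k_{\infty,\omega}$ for its
extension by infinite conjunctions and disjunctions, and LFP for least fixed
point logic. ``W.h.p.'' means with probability tending to $1$.

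For irrational $\alpha$ the first order 0-1 law holds in $G_n$
\cite{ShSp}. Shelah \cite{Sh} proved that it nevertheless fails for LFP, and
for $\bbL^k_{\infty,\omega}$ when $k$ is large enough in terms of $\alpha$.
His proof interprets in $G_n$ an initial segment of arithmetic of length at
least about $\log\log n$. Two questions remain: how many variables are
needed, and how much can then be said about $G_n$? We answer both, for all
$\alpha$, rational or not. Let
\[
\alpha_3=\frac{10}{19},\qquad \alpha_k=\frac1{k-1}\quad(k\ge4).
\]

\begin{theorem}\label{main}
Let $k\ge3$ and $0<\alpha<1$.

\noindent
1) If $\alpha<\alpha_k$, then $G_n$ satisfies the 0-1 law for
$\bbL^k_{\infty,\omega}$.

\noindent
2) If $\alpha\ge\alpha_k$, then:
\begin{enumerate}
\item[(a)] w.h.p.\ $G_n$ is characterized up to isomorphism by a sentence of
$\bbL^k$, and each of its vertices is defined by a formula of $\bbL^k$
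without parameters;
\item[(b)] for every class $\mathcal K$ of finite graphs closed under
isomorphism there is a sentence $\psi\in\bbL^k_{\infty,\omega}$ such that
w.h.p.\ $G_n\models\psi\Leftrightarrow G_n\in\mathcal K$;
\item[(c)] some LFP formula without parameters, depending only on $k$,
w.h.p.\ defines a linear order of all the vertices of $G_n$;
\item[(d)] if $\mathcal K$ is decidable in polynomial time, then (b) also
holds with an LFP sentence.
\end{enumerate}
\end{theorem}

Taking for $\mathcal K$ the graphs of even order, we see that the convergence
law fails for $\bbL^k_{\infty,\omega}$ whenever $\alpha\ge\alpha_k$. Since
$\alpha_k\to0$, clauses (c) and (d) apply to every $\alpha\in(0,1)$. Part (1)
is due to McArthur, except for $k=3$ and $1/2<\alpha<10/19$. We prove that
case and all of part (2).

Here is an outline. With $k-2$ vertices as parameters two variables are left,
so the definable sets are closed under Boolean operations and under taking
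neighbourhoods. In \S3 we show that, for $\alpha\ge1/2$, these operations
produce every set of vertices from \emph{any} two or three disjoint sets of
suitable small sizes. As this holds for all such sets at once, we need not
condition on the way they were defined.

In \S4 we find the small sets. In the main cases they are distance layers in
a definable auxiliary graph, and a switching argument shows that the sizes of
the layers cannot drop too abruptly. This argument works also at
$\alpha=\alpha_k$. Exponents below $1/2$ are handled by passing to the
neighbourhood of a vertex, which costs one variable.

The number $10/19$ arises as follows. Three variables can ask whether an edge
lies in a triangle, so they distinguish four kinds of paths of length two.
For $p=n^{-\alpha}$ with $\alpha$ slightly above $1/2$, a pair is joined by
paths of all four kinds with probability about $(np^2)^8$. A vertex meets
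about $np\cdot np^2$ edges that lie in triangles. The product of these two
quantities is $n^{10}p^{19}$.

\subsection{History}

For constant edge probability the 0-1 law holds for LFP \cite{BGK} and for
every $\bbL^k_{\infty,\omega}$ \cite{KV}. For rational $\alpha\in(0,1)$ even
the first order convergence law fails \cite{ShSp}.

Besides the result quoted above, \cite{Sh} defines the parity of $n$ in LFP
for a different model, with two independent random directed relations. For
graphs, parity is announced there as the subject of a sequel (number 1096 in
Shelah's list), which we have not seen.

McArthur \cite{McA} (see the account in \cite{RZ}) proved the 0-1 law for
$\bbL^k_{\infty,\omega}$ when $\alpha<1/(k-1)$, and also when $k=3$ and
$\alpha=1/2$. She proved that convergence fails at $\alpha=1/(k-1)$ for
$k\ge4$. Razafimahatratra and Zhukovskii \cite{RZ} found rational exponents
tending to $1/(k-1)$ from above at which the 0-1 law for $\bbL^k$ fails. The
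arXiv version of \cite{RZ} states this for $k\ge3$. Its Lemma~2, on which the
proof rests, assumes $k\ge4$, and Claim~\ref{law} below shows that $k=3$ has
to be excluded.

Theorem~\ref{main} answers the three questions on $\bbL^k_{\infty,\omega}$
asked in the introduction of \cite{RZ}:
\begin{enumerate}
\item[$\bullet$] for $k\ge4$ the 0-1 law does fail at irrational exponents
arbitrarily close to $1/(k-1)$;
\item[$\bullet$] the least $k$ for which it fails at some irrational
$\alpha\in(0,1)$ is $3$;
\item[$\bullet$] the convergence law holds on an interval immediately to the
right of $1/(k-1)$ for $k=3$, and for no $k\ge4$.
\end{enumerate}
The quantifier depth needed to define or to distinguish random graphs is
studied in \cite{KPSV} and \cite{HZ}. For edge probability $1/2$, an order is
w.h.p.\ definable in fixed point logic with counting \cite{HKL}.

Several ideas below are borrowed. Keeping a sequence of sets alive by
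alternately expanding and shrinking them, as in Claim~\ref{walk}, is the main
idea of \cite{Sh}. The configuration in Claim~\ref{four} comes from
McArthur's terminated chains, which are also used in \cite{RZ}. Identifying
vertices by their adjacencies to what is already identified goes back to
\cite{BES}. A martingale version of this, and recursion into neighbourhoods,
appear in \cite{KPSV}. Switching is a standard counting method.

\subsection{Preliminaries}

\begin{context}\label{ctx}
From now on $G=G(n,p)$ with $p=\Theta(n^{-\alpha})$, and
\[
\beta=1-\alpha,\qquad \delta=2\alpha-1,\qquad d=np.
\]
Thus $d=\Theta(n^\beta)$, $dp=\Theta(n^{-\delta})$, $\beta+\delta=\alpha$ and
$2\beta+\delta=1$. A statement that holds w.h.p.\ for every such sequence $p$
holds uniformly for $p\in[n^{-\alpha}/C,Cn^{-\alpha}]$. So we may apply it to
an induced subgraph after conditioning on its vertex set.
\end{context}

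\begin{notation}
$N(S)$ is the set of vertices having a neighbour in $S$, and $N(v)=N(\{v\})$.
We use the inequalities of Chernoff, Harris and McDiarmid (see \cite{JLR}).
We also use the BK inequality \cite{BK}: the probability that two increasing
events occur with disjoint witnessing sets of edges is at most the product of
their probabilities.
\end{notation}

\begin{definition}
1) An \emph{algebra} of a graph is a Boolean algebra of subsets of its vertex
set which is closed under $S\mapsto N(S)$. It is \emph{full} if it contains
all singletons.

\noindent
2) For a tuple $\bar a$ of at most $k-2$ vertices, $\cB_k(G,\bar a)$ is the
family of sets $\{b:G\models\varphi(\bar a,b)\}$ with $\varphi\in\bbL^k$. It
is an algebra, since two variables are not occupied by $\bar a$.
\end{definition}

\begin{definition}
Let $K$ be a fixed graph and $U\subseteq V(K)$ a set of \emph{roots},
possibly empty.

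\noindent
1) For $J\subseteq V(K)$ let $f(J)=|J|-\alpha\,e(K[J])$. For $J\subseteq J'$
let $f(J'/J)=f(J')-f(J)$. In this notation we write $K$ for $V(K)$. We call
$K$ \emph{safe} over $U$ if $f(J/U)>0$ whenever $U\subsetneq J\subseteq V(K)$.

\noindent
2) An \emph{extension} of an injection $g:U\to[n]$ is an injection
$V(K)\to[n]$ that extends $g$ and maps each edge of $K$ not inside $U$ to an
edge of $G$. The images of the non-roots are its \emph{new} vertices. If
$U=\emptyset$ we speak of a \emph{copy} of $K$.

\noindent
3) An extension is \emph{clean} if, for every new vertex $x$ and every other
vertex $y$ of the image, all common neighbours of $x,y$ lie in the image, and
$xy$ is an edge of $G$ only if it is the image of an edge of $K$.
\end{definition}

\begin{fact}[Spencer \cite{Sp}]\label{spencer}
If $K$ is safe over $U$, then w.h.p.\ every injection $U\to[n]$ has
$\Theta(n^{f(K/U)})$ extensions.
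\end{fact}

The next estimates are of a familiar kind. We prove them because $\alpha$ may
be rational.

\begin{claim}\label{ext}
1) Let $b=\max\{f(K/J):U\subseteq J\subseteq V(K)\}$. W.h.p.\ every injection
$U\to[n]$ has at most $n^{b+o(1)}$ extensions.

\noindent
2) Let $\alpha>1/2$ and let $K$ be safe over $U$. There is $\gamma>0$ such
that w.h.p., for every injection $g:U\to[n]$:
\begin{enumerate}
\item[(a)] at most $n^{f(K/U)-\gamma}$ extensions of $g$ are not clean, so
$g$ has a clean extension;
\item[(b)] for each $u\notin g(U)$, at most $n^{f(K/U)-\gamma}$ extensions of
$g$ have a new vertex at distance at most $2$ from $u$ in $G-g(U)$.
\end{enumerate}
\end{claim}

\begin{proof}
1) Let $Z$ count the extensions of a fixed injection. To bound $\bbE Z^t$,
place $t$ extensions in turn. Each meets the roots and its predecessors in the
image of some $J\supseteq U$, which can happen in $O_t(1)$ ways, and it then
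contributes a factor $O(n^{f(K/J)})$. So $\bbE Z^t=O_t(n^{bt})$. Now use
Markov's inequality with $t$ large, and a union bound.

2) Each exceptional extension gives an extension for one of finitely many
rooted graphs $(K',U')$, of two kinds. In the first, a non-root $h$ of $K$
becomes a root, sent to $u$. In the second, we add an edge, or a path of
length two with a new midpoint, from a non-root $h$ to another vertex of $K$
or to an additional root sent to $u$.

Let $U'\subseteq J\subseteq V(K')$ and $J_0=J\cap V(K)$. As $1-2\alpha<0$, we
have $f(K'/J)\le f(K/J_0)$, with strict inequality if $h\notin J$. If
$h\in J$, then $f(K/J_0)<f(K/U)$ by safety. In both cases $f(K'/J)<f(K/U)$,
and part (1) applies.
\end{proof}

\section{On the logic $\bbL^k_{\infty,\omega}$}

Part (2) of Theorem~\ref{main} rests on the following claim, which is proved
in \S\S3--4.

\begin{claim}\label{key}
If $k\ge3$ and $\alpha_k\le\alpha<1$, then w.h.p.\ there is a tuple $\bar a$
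of at most $k-2$ vertices such that $\cB_k(G,\bar a)$ is full.
\end{claim}

\begin{conclusion}\label{ab}
Clauses (2)(a) and (2)(b) of Theorem~\ref{main} hold.
\end{conclusion}

\begin{proof}
Take $\bar a$ as in \ref{key}. For each vertex $b$ let
$\varphi_b(\bar z,x)\in\bbL^k$ define $b$ over $\bar a$. Let $y$ be one of
the $k$ variables other than $\bar z,x$, and obtain $\varphi_b(\bar z,y)$ by
interchanging $x$ and $y$ throughout. Let $\theta_{b,b'}(x,y)$ be the
quantifier-free type of $(b,b')$, including equality. Let
$\chi(\bar z)\in\bbL^k$ be the conjunction of
$\forall x\bigvee_b\varphi_b(\bar z,x)$, of
$\bigwedge_b\exists x\,\varphi_b(\bar z,x)$, and of
\[
\bigwedge_{b,b'}\forall x\forall y\,
\bigl(\varphi_b(\bar z,x)\wedge\varphi_{b'}(\bar z,y)\to
\theta_{b,b'}(x,y)\bigr).
\]
If $G'\models\chi(\bar a')$, then sending $b$ to the unique solution of
$\varphi_b(\bar a',x)$ is an isomorphism from $G$ onto $G'$. So
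$\exists\bar z\,\chi$ characterizes $G$, and
$\exists\bar z\,(\chi\wedge\varphi_b)$ defines the orbit of $b$ under the
automorphisms of $G$. When $np/\log n\to\infty$ and $p\le1/2$, w.h.p.\
$G(n,p)$ has no non-trivial automorphism (see \cite{KSV}). This gives (a).

For (b), take the disjunction of all sentences of $\bbL^k$ that characterize
a member of $\mathcal K$.
\end{proof}

We turn to three variables below $10/19$. The next definitions are used again
in~\S4.

\begin{definition}\label{colour}
1) The \emph{colour} $\col(x,y)$ of an ordered pair of distinct vertices is
defined as follows. An edge has colour $1$ if it lies in a triangle, and
colour $0$ otherwise. A non-adjacent pair has as its colour the set
\[
\{(\col(x,a),\col(a,y)):a\in N(x)\cap N(y)\}\subseteq\{0,1\}^2.
\]
The empty set is a different colour from $0$. There are $18$ colours, each
definable in~$\bbL^3$.

\noindent
2) For each colour $c$ we define a \emph{gadget} $H_c$ with two \emph{ends}
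$x,y$. Its other vertices are called \emph{inner}. The gadget $H_0$ is the
edge $xy$, and $H_1$ is a triangle containing $xy$. For
$\sigma\subseteq\{0,1\}^2$ the ends of $H_\sigma$ are non-adjacent, and for
each $(i,i')\in\sigma$ it has:
\begin{enumerate}
\item[$\bullet$] a \emph{middle} vertex $a$ joined to $x$ and $y$;
\item[$\bullet$] if $i=1$, an \emph{apex} joined to $x$ and $a$;
\item[$\bullet$] if $i'=1$, an apex joined to $a$ and $y$.
\end{enumerate}
We list the ends first, then the middle vertices, then the apexes. Each inner
vertex has exactly two earlier neighbours, its \emph{parents}.

\noindent
3) The number of inner vertices of $H_\sigma$ is
$\wt(\sigma)=\sum_{(i,i')\in\sigma}(1+i+i')\le8$. The \emph{costs} of
$H_0,H_1,H_\sigma$ are $\alpha$, $\alpha+\delta$ and $\wt(\sigma)\delta$
respectively.
\end{definition}

\begin{observation}\label{glue}
Let $1/2<\alpha<2/3$. Form $K$ from a set $B$ of vertices by attaching
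gadgets, with disjoint sets of inner vertices, to some distinct pairs from
$B$. Let $U\subseteq B$ contain at most one end of each gadget. Suppose that,
for every non-empty $Z\subseteq B\setminus U$, the gadgets with both ends in
$U\cup Z$ have total cost less than $|Z|$. Then $K$ is safe over $U$.
\end{observation}

\begin{proof}
Let $J\supsetneq U$ and $Z=(J\cap B)\setminus U$. Then $f(J/U)$ is $|Z|$ plus
one term for each gadget: the number of its inner vertices in $J$, minus
$\alpha$ times the number of its edges inside $J$. If both ends are in $J$,
the term is at least minus the cost, since adding the missing inner vertices
in order only decreases it. Otherwise the term is non-negative, and it is
positive if $J$ contains an inner vertex of the gadget. Indeed, $m$ inner
vertices and one end span at most $3m/2$ edges. So $f(J/U)>0$.
\end{proof}

\begin{claim}\label{law}
If $1/2<\alpha<10/19$, then $G$ satisfies the 0-1 law for
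$\bbL^3_{\infty,\omega}$.
\end{claim}

\begin{proof}
We show that w.h.p.\ the following holds.
\begin{enumerate}
\item[$(*)$] For all $x\ne y$ and all colours $c_1,c_2$, whether some
$z\ne x,y$ has $\col(x,z)=c_1$ and $\col(z,y)=c_2$ is decided by
$(\col(x,y),c_1,c_2)$, by a rule independent of $G$.
\end{enumerate}

Suppose first that $c_1,c_2$ are both edge colours. For non-adjacent $x,y$
the rule is the definition of $\col(x,y)$. For adjacent $x,y$, such a $z$
exists exactly when all three colours are $1$.

Otherwise attach $H_{c_1}$ to $(x,z)$ and $H_{c_2}$ to $(z,y)$. The total
cost is at most
\[
\max\{\alpha+9\delta,\,16\delta\}=19\alpha-9<1 .
\]
By \ref{glue} and \ref{ext}(2), w.h.p.\ every pair $(x,y)$ has a clean
extension. No new vertex is adjacent to both $x$ and $y$. So every triangle
through an edge of a gadget lies in that gadget, and these edges have their
intended colours. The common neighbours of $x,z$ are those in the first
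gadget, and possibly $y$; similarly for $z,y$. Hence $\col(x,z)=c_1$ and
$\col(z,y)=c_2$, with two exceptions, both when $xy$ is an edge:
\begin{enumerate}
\item[$\bullet$] if $c_2$ is an edge colour, then
$\col(x,z)=c_1\cup\{(\col(x,y),c_2)\}$;
\item[$\bullet$] if $c_1$ is an edge colour, then
$\col(z,y)=c_2\cup\{(c_1,\col(x,y))\}$.
\end{enumerate}
In the first case the condition $(\col(x,y),c_2)\in c_1$ is necessary for the
existence of $z$ in any graph, and we have just shown it sufficient in $G$.
The second case is symmetric. This proves $(*)$.

W.h.p.\ every vertex $x$ has a non-neighbour $y$, and then the argument above
shows that all $18$ colours occur as $\col(x,z)$. Between any two graphs with
these properties, the colour-preserving partial injections with at most three
elements form a back-and-forth system for three pebbles. So the two graphs
are $\bbL^3_{\infty,\omega}$-equivalent.
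\end{proof}

Together with McArthur's results, this proves Theorem~\ref{main}(1).

\section{The LFP logic}

\begin{fact}\label{lfp}
1) (\cite{AV}, \cite{DLW}) For each $k$ there is an LFP formula which, in
every finite graph, defines a linear preorder of the $k$-tuples whose
equivalence classes are the $\bbL^k$-types.

\noindent
2) (\cite{Im}, \cite{Va}) Every polynomial time property of finite linearly
ordered graphs is definable in LFP.
\end{fact}

\begin{conclusion}
Clauses (2)(c) and (2)(d) of Theorem~\ref{main} hold. In particular, for
every $\alpha\in(0,1)$ there is an LFP sentence $\psi$ such that w.h.p.\
$G_n\models\psi$ if and only if $n$ is even.
\end{conclusion}

\begin{proof}
By \ref{ab}, w.h.p.\ distinct vertices have distinct $\bbL^k$-types. So the
preorder of \ref{lfp}(1), restricted to the tuples $(x,\dots,x)$, is a linear
order of the vertices. Substitute it for the order symbol in the sentence
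given by \ref{lfp}(2).
\end{proof}

\begin{remark}
No single formula works for all $\alpha\in(0,1)$. On finite graphs each LFP
sentence is equivalent to a sentence of some $\bbL^k_{\infty,\omega}$, so it
obeys the 0-1 law for all small $\alpha$.
\end{remark}

\section{From a few small sets to all sets}

This section is purely combinatorial. We first show that many small sets
generate everything, and then how to obtain many small sets from a few.

\begin{claim}\label{finish}
Fix $c>0$ and $0<\eps<\alpha$. W.h.p.\ the following holds. If an algebra of
$G$ contains pairwise disjoint sets, each of size at most $n^{-\eps}/p$, of
total size at least $c/p$, then it is full.
\end{claim}

\begin{proof}
Let $t=n^{-\eps}/p$ and $q=\lfloor cn^\eps/3\rfloor$. By taking unions
greedily, we find in such an algebra $\cB$ disjoint sets $B_1,\dots,B_q$ with
sizes in $[t,2t]$. Their total size is at most $c/p$, so there are only
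$\exp(O(p^{-1}\log n))=e^{o(n)}$ possible sequences $(B_i)$.

Fix one sequence. For $x\notin\bigcup B_i$ let $\pi(x)=\{i:x\in N(B_i)\}$.
These random sets are independent. Each contains each $i$ independently, with
probability in $[n^{-\eps}/2,2n^{-\eps}]$. Let $r=\lceil2/\eps\rceil$. The
size of $\pi(x)$ dominates a binomial variable that converges to a Poisson
variable of mean $c/6$. So $\Prob(|\pi(x)|\ge r)\ge3c'$ for a constant $c'>0$.
Any one value of size at least $r$ has probability at most
$(2n^{-\eps})^r=O(n^{-2})$.

Hence the expected number of $x$ whose value $\pi(x)$ is shared with no other
vertex is at least $2c'n$. Changing one $\pi(x)$ changes this number by at
most $2$. By McDiarmid's inequality it is at least $c'n$ with probability
$1-e^{-\Omega(n)}$, so w.h.p.\ this holds for all sequences $(B_i)$.
Therefore the set $D=\{x:\{x\}\in\cB\}$ has at least $c'n$ elements.

By Chernoff's inequality, w.h.p.\ any two vertices have $o(d)$ common
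neighbours, and every set $S$ sends at least $p|S|(n-|S|)/2$ edges to its
complement. If $x\notin D$, the atom of $\cB$ containing $x$ contains some
$x'\ne x$, and each neighbour of $x$ in $D$ is a neighbour of $x'$. Thus
\[
\tfrac12c'd\,(n-|D|)\le e(D,[n]\setminus D)\le o(d)\,(n-|D|),
\]
which forces $D=[n]$.
\end{proof}

\begin{claim}\label{walk}
Let $P_0,A_0,\dots,A_r$ be fixed disjoint non-empty sets of vertices, and
suppose that
\begin{enumerate}
\item[(a)] $1\le L\le|P_0|\le L'\le1/(2p)$;
\item[(b)] $p|A_0|\ge16$ and $p|A_r|\le1/16$;
\item[(c)] $|A_i|/|A_{i+1}|\le L'/(16L)$ for $i<r$.
\end{enumerate}
Then there is an event of probability at least $1-2ne^{-L}$, depending only
on the pairs inside $P_0\cup\bigcup A_i$, on which the following holds. Every
algebra containing $P_0,A_0,\dots,A_r$ contains disjoint sets of size at most
$L'$ with total size at least $1/(10p)$.
\end{claim}

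We call $P_0$ the \emph{seed} and the $A_i$ the \emph{reservoirs}.

\begin{proof}
We build disjoint sets $P_0,P_1,\dots$ with sizes in $[L,L']$, and stop once
their total size reaches $1/(10p)$. Suppose $P_0,\dots,P_t$ have been built
and we have not stopped. By (b) there is a first $i$ for which
$\mu=p|P_t||A_i|$ is at most $L'/2$. We have $\mu\ge8L$, by (b) if $i=0$ and
by (c) otherwise. Put
\[
A_i'=A_i\setminus(P_0\cup\dots\cup P_t),\qquad P_{t+1}=N(P_t)\cap A_i'.
\]
The step \emph{succeeds} if $\mu/8\le|P_{t+1}|\le2\mu$, and then
$|P_{t+1}|\in[L,L']$.

If all earlier steps succeeded, they removed from $A_i$ at most
$\sum_{u<t}2p|P_u||A_i|\le|A_i|/5$ vertices. They examined only pairs meeting
$P_0\cup\dots\cup P_{t-1}$, hence no pair between $P_t$ and $A_i'$. So, given
the past, $|P_{t+1}|$ is binomial with mean
$|A_i'|(1-(1-p)^{|P_t|})\in[\mu/2,\mu]$. The step fails with probability at
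most $2e^{-\mu/8}\le2e^{-L}$. There are at most $n$ steps, and every $P_t$
lies in every algebra containing the given sets.
\end{proof}

The error probability in \ref{walk} allows a union bound over sets much
smaller than $L$.

\begin{claim}\label{small}
Let $1/2\le\alpha<1$ and $\eps>0$. W.h.p.\ an algebra of $G$ is full whenever
it contains disjoint sets $S_1,S_2,S_3$ satisfying (A) or (B):
\begin{enumerate}
\item[(A)] $|S_1|=1$ and $1\le|S_2|\le n^{\min\{\beta,\delta\}-\eps}$; also
$S_3=\emptyset$ if $\alpha\ne2/3$, and $1\le|S_3|\le|S_2|$ if $\alpha=2/3$;
\item[(B)] $n^{\delta+\eps}\le|S_1|\le n^{-\eps}|S_2|$ and
$|S_2|\le|S_3|\le n^{1/4-\eps}$.
\end{enumerate}
\end{claim}

\begin{proof}
Take $\gamma>0$ small in terms of $\alpha$ and $\eps$. Fix a triple as above
and put
\[
s=\max_i|S_i|,\qquad L=sn^\gamma,\qquad L'=n^{-\gamma}/p,
\]
so that $L'/L=\Theta(n^{\alpha-2\gamma}/s)$. It suffices to show:
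\begin{enumerate}
\item[$(*)$] with probability $1-O(e^{-L})$, the algebra generated by the
triple contains a seed and reservoirs as in \ref{walk}, found without
examining any pair inside their union.
\end{enumerate}
Indeed, there are at most $(n+1)^{3s}$ triples with a given $s$, and
$\sum_{s\ge1}(n+1)^{3s}\,n\,e^{-sn^\gamma}=o(1)$. So w.h.p.\ the conclusion
of \ref{walk} holds for all triples, and \ref{finish} applies.

Examine the pairs meeting $S=S_1\cup S_2\cup S_3$. For
$I\subseteq\{1,2,3\}$ let $C_I$ be the set of $x\notin S$ with
$\{i:x\in N(S_i)\}=I$. Since $ps=o(1)$, its size is binomial with mean
$(1+o(1))\,n\prod_{i\in I}(p|S_i|)$. Every binomial variable used below has
mean at least $n^\gamma L$. So it is within a factor $2$ of its mean with
probability $1-O(e^{-L})$, and we assume this.

\case{Case A} Here $s=|S_2|$, $\delta>0$ and $|C_{\{1\}}|=\Theta(d)$. Examine
also the pairs meeting $C_{\{1\}}$, and let $D=N(C_{\{1\}})$. The vertices
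outside $S\cup C_{\{1\}}$ belong to $D$ independently, with probability
$\Theta(n^{-\delta})$. The sets
\[
A_0=C_\emptyset\setminus D,\qquad A_1=C_\emptyset\cap D,\qquad
A_2=C_{\{2\}}\setminus D
\]
have sizes $\Theta(n)$, $\Theta(d^2)$ and $\Theta(ds)$. The successive ratios
are $\Theta(n^\delta)$ and $\Theta(n^\beta/s)$. Both are $o(L'/L)$, because
$s\le n^{\beta-\eps}$ and $\beta+\delta=\alpha$. Moreover $d/L\to\infty$ and
$ds=O(n^{\alpha-\eps})=o(L')$. In particular $p|A_0|\to\infty$ and
$p|A_2|\to0$. Now choose as follows.
\begin{enumerate}
\item[$\bullet$] If $\alpha<2/3$, use the reservoirs $A_0,A_1,A_2$ and the
seed $C_{\{2\}}\cap D$. Its size is $\Theta(sn^{\beta-\delta})$, which lies
in $[L,L']$ as $\beta>\delta$.
\item[$\bullet$] If $\alpha=2/3$, use the same reservoirs and the seed
$C_{\{3\}}$, of size $\Theta(d|S_3|)$.
\item[$\bullet$] If $\alpha>2/3$, then $p|A_1|=\Theta(n^{2-3\alpha})\to0$.
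Use the reservoirs $A_0,A_1$ and the seed $A_2$.
\end{enumerate}

\case{Case B} Here $s=|S_3|$. Use the reservoirs $A_0=C_{\{1\}}$,
$A_1=C_{\{2,3\}}$ and the seed $P_0=C_{\{1,3\}}$. Their sizes have orders
\[
d|S_1|,\qquad n^{-\delta}|S_2|s,\qquad n^{-\delta}|S_1|s .
\]
Hence $p|A_0|=\Omega(n^\eps)$ and $|P_0|=\Omega(n^\eps s)$. Both $|P_0|$ and
$|A_1|$ are $O(n^{1/2-2\eps})=o(L')$. Finally
$|A_0|/|A_1|=O(n^{\alpha-\eps}/s)=o(L'/L)$.
\end{proof}

\section{Finding the small sets}

We begin with the switching argument.

\begin{definition}\label{move}
Suppose that a rule assigns to every graph $G$ on $[n]$ a graph $\Gamma(G)$ on
a subset of $[n]$, and a set $Y_0(G)\subseteq V(\Gamma(G))$ of \emph{marked}
vertices.

\noindent
1) The \emph{layer} $Y_i(G)$ is the set of vertices at distance exactly $i$
from $Y_0(G)$ in $\Gamma(G)$.

\noindent
2) Let $h\in\{1,3\}$. An \emph{$h$-move} at $x\in V(\Gamma(G))$ is a set $F$
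of $h$ non-edges of $G$ such that, for some unmarked isolated vertex $y\ne x$
of $\Gamma(G)$:
\begin{enumerate}
\item[(a)] $Y_0(G+F)=Y_0(G)$ and $\Gamma(G+F)=\Gamma(G)+xy$;
\item[(b)] if $h=1$, then $F=\{xy\}$; if $h=3$, then $F$ is the edge set of
the only triangle of $G+F$ containing $xy$.
\end{enumerate}
\end{definition}

\begin{claim}\label{switch}
Fix such a rule, $h\in\{1,3\}$, an integer $t\ge1$, and reals $\omega\ge1$,
$\lambda>0$. The probability that all of the following hold is at most
$1/(\lambda\omega)$:
\begin{enumerate}
\item[(a)] $|Y_0(G)|\ge t$;
\item[(b)] at every vertex of $\Gamma(G)$ the number of $h$-moves is at least
$\lambda p^{-h}$;
\item[(c)] no layer has size in $[t,\omega t]$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\mathcal E$ be this event. For $G\in\mathcal E$ let $i$ be the first
index with $|Y_i(G)|<t$. Then $i\ge1$, and all earlier layers have more than
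$\omega t$ elements. So there are at least $\omega t\lambda p^{-h}$ pairs
$(x,F)$ with $x\in Y_{i-1}(G)$ and $F$ an $h$-move at $x$. For each of them,
the graph $G'=G+F$ has probability at least $p^h$ times that of $G$. Its
layers are those of $G$, except that $y$ is added to layer $i$.

A given $G'$ arises from at most $t$ triples $(G,x,F)$. Indeed, $i$ is the
first index with $|Y_i(G')|\le t$, the vertex $y$ lies in $Y_i(G')$, and $x$
is its only neighbour in $\Gamma(G')$. Then \ref{move}(2)(b) determines $F$,
and hence $G$. Summing $\Prob(G')$ over all triples gives
$\omega t\lambda\,\Prob(\mathcal E)\le t$.
\end{proof}

\begin{claim}\label{three}
If $10/19\le\alpha<1$, then w.h.p.\ $\cB_3(G,v)$ is full for some vertex $v$.
\end{claim}

\begin{proof}
Write $T(x,y)$ for $\col(x,y)=1$. In each case we apply \ref{small}(A) with
$S_1=\{v\}$.

\case{Case 1} $\alpha>3/5$.

W.h.p.\ $G$ has a triangle. Take $v$ in one, and let $S_2=\{x:T(v,x)\}$. By
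\ref{ext}(1), every vertex lies in at most $n^{\max\{2-3\alpha,0\}+o(1)}$
triangles, and $\max\{2-3\alpha,0\}<\min\{\beta,\delta\}$. This suffices
unless $\alpha=2/3$.

If $\alpha=2/3$, then by \ref{ext}(2) there is w.h.p.\ an induced copy of two
triangles sharing one vertex. Let $v$ be a vertex of degree two in it. In the
graph of $T$-edges, the sets of vertices at distance $1$ and at distance $2$
from $v$ are non-empty and have size $n^{o(1)}$. Take the larger as $S_2$ and
the other as $S_3$.

\case{Case 2} $4/7\le\alpha\le3/5$.

Let $\sigma=\{0,1\}^2$. The cost $8\delta$ of $H_\sigma$ lies in $(1,2)$. By
\ref{glue} and \ref{ext}(2), w.h.p.\ $H_\sigma$ has a clean copy. If $v$ is
its first end, then $S_2=\{u:\col(v,u)=\sigma\}$ is non-empty. We show that
w.h.p.\ this set has size at most $n^{o(1)}$, whatever $v$ is.

For $u\in S_2$ choose middle vertices and apexes witnessing the colour. The
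middle vertices are distinct. They are also pairwise non-adjacent, since two
adjacent ones would both give the pair $(1,1)$. So no apex is a middle vertex
or an end. Thus the witnesses form a graph $K$ obtained from $H_\sigma$ by
possibly identifying some apexes. By \ref{ext}(1) it is enough to check that
$f(K/J)\le0$ whenever $v\in J$.

Compute $f(K/J)$ by charging each edge to its later endpoint. Every inner
vertex contributes at most $0$, so we are done if $u\in J$. If $u\notin J$,
then $u$ contributes $1$ and each middle vertex contributes at most
$-\delta$. If there are no identifications and $J=\{v\}$, the sum is
$1-8\delta<0$. Otherwise some inner vertex contributes at most $-\alpha$,
namely the first inner vertex in $J$ or, if there is none, a shared apex. The
sum is then at most $1-\alpha-3\delta=4-7\alpha\le0$.

\case{Case 3} $10/19\le\alpha<4/7$.

Let $j=\lceil\beta/\delta\rceil$ and $\eta=j\delta-\beta$, so
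$0\le\eta<\delta$. Our bounds on $\alpha$ say exactly that $4\le j\le9$. The
four elements of $\{0,1\}^2$ have weights $1,2,2,3$, so we can choose $\sigma$
with
\[
\wt(\sigma)=j-1,\qquad|\sigma|\ge2.
\]
Let $H=H_\sigma$ and $\mu=n^{1-(j-1)\delta}$, and write $R(x,y)$ for
$\col(x,y)=\sigma$. The cost of $H$ is less than $\beta$, so $H$ is safe over
$\emptyset$ and over its first end. By \ref{spencer}, w.h.p.\ every vertex is
the first end of $\Theta(\mu)$ copies of $H$.

For a vertex $v$ let $\Gamma_v$ be the graph of $T$-edges on
$X_v=\{x:R(v,x)\}$. Mark $x\in X_v$ if
\[
\exists z\,\bigl(T(v,z)\wedge R(z,x)\bigr).
\]
The relations $R,T$ are definable in $\bbL^3$, so all the layers belong to
$\cB_3(G,v)$. We verify the hypotheses of \ref{switch} for many $v$.

\begin{enumerate}
\item[$(*)_1$] W.h.p.\ every $\Gamma_v$ has a marked vertex.
\end{enumerate}

To see this, attach $H$ to $(v,x)$ and to $(z,x)$, and $H_1$ to $(v,z)$. Each
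of these gadgets has cost less than $1$, and the total cost is less than
$2\beta+\alpha+\delta<2$. By \ref{glue} the graph is safe over $v$. In a
clean extension the three pairs have the intended colours, so $x$ is marked.

\medskip
Next we look for unmarked isolated vertices. Let $U$ be a set of $|V(H)|$
vertices. A \emph{chain} over $U$ consists of distinct vertices
$z_0,\dots,z_m\notin U$, where $0\le m\le j$, together with one edge of $G$
from $z_0$ to $U$ and, for each $i\ge1$, two edges of $G$ from $z_i$ to
$U\cup\{z_0,\dots,z_{i-1}\}$. An \emph{obstacle} over $U$ is one of the
following:
\begin{enumerate}
\item[$\bullet$] a chain with $m=j$;
\item[$\bullet$] a chain together with one further edge of $G$ that lies
inside $U\cup\{z_0,\dots,z_m\}$ but not inside $U$.
\end{enumerate}
A copy of $H$ is \emph{free} if it is induced and there is no obstacle over
its vertex set. Taking $m=0$, we see that no outside vertex has two
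neighbours in a free copy.

\begin{enumerate}
\item[$(*)_2$] If a free copy has ends $(v,y)$, then $y$ is an unmarked
isolated vertex of $\Gamma_v$.
\end{enumerate}

Let $U$ be the vertex set of the copy. The copy is clean, so $R(v,y)$ holds.
Suppose that $T(v,z)\wedge R(z,y)$. If $z\in U$, then $z$ is adjacent to $v$
and not to $y$, so it is an apex. It then has only one common neighbour with
$y$, contrary to $|\sigma|\ge2$. So $z\notin U$.

Put $z_0=z$, and let $z_1$ be a common neighbour of $v,z$, which we call its
parents. Let $z_2,\dots,z_j$ be the middle vertices and then the apexes
witnessing $R(z,y)$. If $z_0,\dots,z_j$ are distinct and outside $U$, they
form an obstacle. Otherwise take the first $i\ge1$ such that $z_i$ lies in
$U_i=U\cup\{z_0,\dots,z_{i-1}\}$. As there is no obstacle, the edges of
$G[U_i]$ are those of the copy, the edge $vz$, and the edges from
$z_1,\dots,z_{i-1}$ to their parents. The vertex $z_i$ is a common neighbour
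of its parents in $G[U_i]$. This is impossible in each case:
\begin{enumerate}
\item[$\bullet$] If $i=1$, the only neighbour of $z$ in $G[U_i]$ is $v$.
\item[$\bullet$] If $z_i$ is a middle vertex, the common neighbours of $z,y$
in $G[U_i]$ are the earlier middle vertices. These realize other elements of
$\sigma$, so they differ from $z_i$.
\item[$\bullet$] If $z_i$ is an apex for $za$ or for $ay$, where $a$ is a
middle vertex, then that edge lies in no triangle of $G[U_i]$. Indeed, the
neighbours of $a$ there are $z$, $y$ and possibly the apex of the other edge.
\end{enumerate}
So $y$ is unmarked. The same argument with the two ends interchanged excludes
$R(v,z)\wedge T(z,y)$, so $y$ is isolated.

\begin{enumerate}
\item[$(*)_3$] For some constant $c>0$, w.h.p.\ at least $cn$ vertices $v$
are \emph{rich}, meaning that $v$ is the first end of at least $c\mu$ free
copies.
\end{enumerate}

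Let $Z$ be the number of free copies. W.h.p.\ every vertex is the first end
of $O(\mu)$ copies, so it suffices to show that w.h.p.\ $Z=\Omega(n\mu)$.

Over a fixed $U$, the expected number of obstacles of the first kind is
$O(d(dp)^j)=O(n^{-\eta})=O(1)$. For the second kind it is $O(dp)=o(1)$. By
Harris's inequality, the probability $q$ that there is no obstacle is bounded
away from $0$. This event does not involve the pairs inside $U$. Hence
$\bbE Z\sim n^{|V(H)|}\rho q=\Theta(n\mu)$, where $\rho$ is the probability
that a given injection is an induced copy.

Pairs of copies that intersect contribute
$\sum_{J\ne\emptyset}O(n^{2f(H)-f(J)})=o((n\mu)^2)$ to $\bbE Z^2$, by safety.
Consider two injections with disjoint images $U,U'$. Let $\mathcal O$ be the
event that there is an obstacle over $U$ avoiding $U'$, and define
$\mathcal O'$ symmetrically. Neither event involves the pairs inside $U$ or
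inside $U'$. The expected number of obstacles over $U$ that meet $U'$ is
$O(1/n)$, so $\Prob(\neg\mathcal O)=\Prob(\neg\mathcal O')=q+o(1)$.

Suppose that obstacles witnessing $\mathcal O$ and $\mathcal O'$ share a
vertex. Follow the chain of the second up to its first vertex $z_i$ that lies
in the first. We obtain the first obstacle, a chain $z_0,\dots,z_{i-1}$ over
$U'$ disjoint from it (empty if $i=0$), and a further edge from $z_i$ to
$U'\cup\{z_0,\dots,z_{i-1}\}$. The expected number of such configurations is
$O(p+dp)=o(1)$. By the BK inequality,
$\Prob(\mathcal O\wedge\mathcal O')\le
\Prob(\mathcal O)\Prob(\mathcal O')+o(1)$. Equivalently,
$\Prob(\neg\mathcal O\wedge\neg\mathcal O')\le q^2+o(1)$. So both injections
are free copies with probability at most $\rho^2(q^2+o(1))$. Thus
$\bbE Z^2\le(1+o(1))(\bbE Z)^2$, and Chebyshev's inequality gives $(*)_3$.

\begin{enumerate}
\item[$(*)_4$] W.h.p., for every rich $v$ and every $x\in X_v$, the number of
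$3$-moves at $x$ is $\Omega(n\mu)$.
\end{enumerate}

Let $Q=\{x\}\cup(N(v)\cap N(x))$. By \ref{ext}(1), $|Q|\le n^{o(1)}$. Among
the free copies with first end $v$, discard those in which a vertex other than
$v$ is within distance $2$ of $Q$ in $G-v$. By \ref{ext}(2)(b) we discard
$o(\mu)$ copies. A free copy contains the vertices of every copy with the same
ends, so the remaining copies have $\Omega(\mu)$ distinct second ends $y$.

For each such $y$ choose $w$ at distance at least $3$ from each of $v,x,y$.
W.h.p.\ all degrees are at most $2d$, so there are $n-O(d^2)=(1-o(1))n$
choices. We check that $F=\{xy,xw,yw\}$ is a $3$-move. By $(*)_2$, the vertex
$y$ is unmarked and isolated.

The vertices $x,y,w$ are not adjacent to $v$, and they are pairwise at
distance at least $3$ in $G$. So $xyw$ is the only new triangle in $G+F$, and
the old edges keep their colours. No new edge meets $\{v\}\cup N(v)$, so all
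colours $\col(v,\cdot)$ are unchanged. Thus $X_v$ is unchanged and, as
$w\notin X_v$, the graph $\Gamma_v$ gains exactly the edge $xy$.

It remains to see that $R(z,u)$ is unchanged for $z\in N(v)$ and $u\in X_v$.
The colour of $(z,u)$ can change only through a path $z,a,u$ with $au\in F$.
Neither $a$ nor $u$ is $w$, so $\{a,u\}=\{x,y\}$. If $a=x$, then $z\in Q$ and
$u=y$. If $a=y$, then $z$ lies in the free copy and $u=x\in Q$. In both cases
$z,u$ have no common neighbour in $G$, and exactly one in $G+F$. Since
$|\sigma|\ge2$, the relation $R(z,u)$ fails in both graphs. So the marks are
unchanged, and $(*)_4$ holds.

\medskip
Finally, $n\mu p^3=\Theta(n^{-\eta})$. Let $\eps=(\delta-\eta)/2$. For each
fixed $v$ apply \ref{switch} with $h=3$, $t=1$, $\omega=n^{\eta+\eps}$, and
$\lambda$ a small constant times $n^{-\eta}$. The event there has probability
$O(n^{-\eps})$, so w.h.p.\ it occurs for only $o(n)$ vertices $v$. By
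$(*)_1$, $(*)_3$ and $(*)_4$, its clauses (a) and (b) hold w.h.p.\ for at
least $cn$ vertices. Hence some $\Gamma_v$ has a layer $S_2$ with
$1\le|S_2|\le n^{\eta+\eps}=n^{\delta-\eps}$. As $v\notin S_2$ and
$\delta<\beta$, Claim~\ref{small}(A) applies.
\end{proof}

With a fourth variable we can reach exponents down to $1/2$ by a simpler
choice of marks. The set $W$ below will be the neighbourhood of an outside
vertex.

\begin{claim}\label{four}
Let $1/2\le\alpha\le10/19$, and let $W\subseteq[n]$ be a fixed set of size
$\Theta(d)$. Let $Y_0$ be the set of endpoints of those edges of $G[W]$ that
lie in a triangle of $G$. W.h.p.\ every algebra of $G$ containing $W$ and
$Y_0$ is full.
\end{claim}

\begin{proof}
Take $\Gamma(G)=G[W]$ with the marked set $Y_0$. Any such algebra contains all
the layers.

First expose $G[W]$. Since $p|W|=O(1)$, by Chebyshev's inequality it has
w.h.p.\ $\Omega(d)$ isolated vertices and
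$\Omega(d^2p)=\Omega(n^{\beta-\delta})$ isolated edges. The endpoints of each
isolated edge have a common neighbour outside $W$ with probability
$\Omega(n^{-\delta})$, independently for different edges. As
$\beta-2\delta\ge7/19$, w.h.p.\ $|Y_0|\ge n^{1/4}$.

Fix $x\in W$. Condition on $G[W]$ and on $N(x)\setminus W$, which has at most
$2d$ elements with probability $1-e^{-\Omega(d)}$. Each isolated vertex
$y\ne x$ of $G[W]$ has no common neighbour with $x$ with probability at least
$(1-p)^{2d}=\Omega(1)$, independently. For such $y$, adding $xy$ creates no
triangle, so it is a $1$-move. By Chernoff's inequality, w.h.p.\ there are
$\Omega(d)$ such moves at every $x\in W$. So \ref{switch}(b) holds with $h=1$
and $\lambda=\Theta(n^{-\delta})$.

Let $\eps=1/250$, $\omega=n^{\delta+\eps/2}$ and
$t_i=\lceil n^{i(\delta+2\eps)}\rceil$ for $i=1,2,3$. Since $\delta\le1/19$,
for large $n$ we have
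\[
\omega t_1\le n^{-\eps}t_2,\qquad \omega t_2<t_3,\qquad
\omega t_3\le n^{4\delta+7\eps}\le n^{1/4-\eps}.
\]
By \ref{switch}, w.h.p.\ there are layers $S_i$ with
$t_i\le|S_i|\le\omega t_i$ for $i=1,2,3$. They are distinct, hence disjoint,
and they satisfy \ref{small}(B).
\end{proof}

\begin{proof}[Proof of Claim~\ref{key}]
We use induction on $k$. For $k=3$ this is \ref{three}. Let $k\ge4$. By the
induction hypothesis we may assume $\alpha_k\le\alpha<\alpha_{k-1}$. Fix two
vertices $u,v$; w.h.p.\ they are not adjacent.

\case{Case 1} $\alpha\ge1/2$, so $k=4$ and $\alpha<10/19$.

Apply \ref{four} to the graph $G-u$ and the set $W=N(u)$, which is independent
of it. The members of $\cB_4(G,u)$ that avoid $u$ form an algebra of $G-u$.
It contains $W$. It also contains $Y_0$, which is defined by
\[
x\sim u\wedge\exists y\,\bigl(y\sim u\wedge y\sim x\wedge
\exists z\,(z\ne u\wedge z\sim x\wedge z\sim y)\bigr).
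\]
So w.h.p.\ it is full, and then so is $\cB_4(G,u)$.

\case{Case 2} $\alpha<1/2$.

Condition on $N(v)$, whose size $m$ is w.h.p.\ in $[d/2,2d]$. The graph
$G'=G[N(v)]$ is distributed as $G(m,p)$, and
\[
p=\Theta(m^{-\alpha'}),\qquad\text{where}\quad
\alpha'=\frac{\alpha}{1-\alpha}\in\Bigl[\frac1{k-2},1\Bigr).
\]
W.h.p.\ $m\ge1/p$. By \ref{finish} it therefore suffices to find a tuple
$\bar a$ of at most $k-2$ vertices such that $\cB_k(G,\bar a)$ contains all
the singletons of $N(v)$.

Suppose $\alpha'\ge\alpha_{k-1}$. By induction, w.h.p.\
$\cB_{k-1}(G',\bar b)$ is full for some $\bar b$ of length at most $k-3$.
Relativize the defining formulas to $N(v)$, using one more variable for $v$.
Then $\bar a=\bar b\,v$ is as required.

Otherwise $k=4$ and $1/2\le\alpha'<10/19$. Apply \ref{four} to $G'$ and
$W=N(u)\cap N(v)$. Given $N(v)$, this set is independent of $G'$, and w.h.p.\
it has size $\Theta(mp)$. The members of $\cB_4(G,uv)$ contained in $N(v)$
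form an algebra of $G'$ that contains $W$. It also contains $Y_0$, which is
defined by
\[
x\in W\wedge\exists y\,\bigl(y\in W\wedge y\sim x\wedge
\exists z\,(z\sim v\wedge z\sim x\wedge z\sim y)\bigr).
\]
Four variables suffice here, because $z$ may reuse the variable of $u$. So
w.h.p.\ this algebra is full, and $\bar a=uv$ is as required.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{KPSV05}

\bibitem[AV95]{AV} S. Abiteboul and V. Vianu, \emph{Computing with
first-order logic}, J. Comput. System Sci. 50 (1995), 309--335.

\bibitem[BES80]{BES} L. Babai, P. Erd\H os and S. Selkow, \emph{Random graph
isomorphism}, SIAM J. Comput. 9 (1980), 628--635.

\bibitem[BK85]{BK} J. van den Berg and H. Kesten, \emph{Inequalities with
applications to percolation and reliability}, J. Appl. Probab. 22 (1985),
556--569.

\bibitem[BGK85]{BGK} A. Blass, Y. Gurevich and D. Kozen, \emph{A zero-one law
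for logic with a fixed-point operator}, Inform. and Control 67 (1985), 70--90.

\bibitem[DLW95]{DLW} A. Dawar, S. Lindell and S. Weinstein, \emph{Infinitary
logic and inductive definability over finite structures}, Inform. and Comput.
119 (1995), 160--175.

\bibitem[HKL96]{HKL} L. Hella, Ph. Kolaitis and K. Luosto, \emph{Almost
everywhere equivalence of logics in finite model theory}, Bull. Symbolic Logic
2 (1996), 422--443.

\bibitem[HZ24]{HZ} T. Hershko and M. Zhukovskii, \emph{First order
distinguishability of sparse random graphs}, arXiv:2405.09146.

\bibitem[Im86]{Im} N. Immerman, \emph{Relational queries computable in
polynomial time}, Inform. and Control 68 (1986), 86--104.

\bibitem[J{\L}R00]{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski,
\emph{Random Graphs}, Wiley, 2000.

\bibitem[KPSV05]{KPSV} J. H. Kim, O. Pikhurko, J. Spencer and O. Verbitsky,
\emph{How complex are random graphs in first order logic?}, Random Structures
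Algorithms 26 (2005), 119--145.

\bibitem[KSV02]{KSV} J. H. Kim, B. Sudakov and V. Vu, \emph{On the asymmetry
of random regular graphs and random graphs}, Random Structures Algorithms 21
(2002), 216--224.

\bibitem[KV92]{KV} Ph. Kolaitis and M. Vardi, \emph{Infinitary logics and 0-1
laws}, Inform. and Comput. 98 (1992), 258--294.

\bibitem[McA97]{McA} M. McArthur, \emph{The asymptotic behavior of
$L^k_{\infty,\omega}$ on sparse random graphs}, in Logic and Random
Structures, DIMACS Ser. 33, Amer. Math. Soc., 1997, 53--63.

\bibitem[RZ18]{RZ} A. S. Razafimahatratra and M. Zhukovskii, \emph{Zero-one
laws for $k$-variable first-order logic of sparse random graphs},
arXiv:1811.07026.

\bibitem[Sh17]{Sh} S. Shelah, \emph{Failure of 0-1 law for sparse random graph
in strong logics}, arXiv:1706.01226.

\bibitem[ShSp88]{ShSp} S. Shelah and J. Spencer, \emph{Zero-one laws for
sparse random graphs}, J. Amer. Math. Soc. 1 (1988), 97--115.

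\bibitem[Sp90]{Sp} J. Spencer, \emph{Counting extensions}, J. Combin. Theory
Ser. A 55 (1990), 247--255.

\bibitem[Va82]{Va} M. Vardi, \emph{The complexity of relational query
languages}, Proc. 14th ACM Symposium on Theory of Computing, 1982, 137--146.

\end{thebibliography}

\end{document}
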